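\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Exactly thermal Hawking radiation from a stationary, rotating $(2+1)$-dimensional sonic black hole in a spin-orbit coupled Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sonic black hole with one closed, rotating horizon as an exact stationary solution of the two-component Gross-Pitaevskii model of a planar spin-orbit coupled condensate. The spin polarization and the anisotropy are arbitrary, and the azimuthal velocity at the horizon can approach the speed of sound. The flow is linearly stable, so there is no black hole lasing. We treat its fluctuations in the full Bogoliubov theory, without hydrodynamic or WKB approximations. At the centre of the subsonic region, every angular channel of the sound field obeys detailed balance at exactly the Hawking temperature, for all frequencies and however large the healing length. Rotation enters the detailed balance only through a frequency-independent chemical potential. We find it exactly and show that it tends to the usual superradiant threshold in the hydrodynamic limit. The axisymmetric channel is an Ohmic resistor, whose resistance we obtain in closed form, and it emits an undistorted Planck spectrum into a matched phonon guide. The ideal flow has a singular centre. Without rotation, we show that its density correlations are the limit of those of smooth clouds with finitely many atoms.
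\end{abstract}

\maketitle

\section{Introduction}

A black hole with surface gravity $\kappa$ radiates at the temperature $T_H=\hbar\kappa/2\pi k_B$ \cite{Hawking}. Sound in a transonic flow obeys a wave equation in a black hole metric, so a sonic black hole (SBH) should radiate in the same way \cite{Unruh,Visser}. This radiation has been observed in elongated Bose-Einstein condensates (BECs) \cite{Steinhauer}. A closed horizon, and hence a rotating one, needs at least two spatial dimensions.

Kaur and Ghosh \cite{KG} proposed a $(2+1)$-dimensional SBH in a spin-orbit coupled (SOC) BEC, in which a subsonic disk is surrounded by a supersonic outflow. They derived the acoustic metric for small spin polarization and found numerically that the early radiation is close to thermal. After a few tens of milliseconds an inner horizon forms, the flow lases \cite{CJ}, and the spectrum ceases to be thermal. Their azimuthal flow is weak and incoherent, and they left a coherently rotating configuration as an open problem. Other planar flows have been found to become turbulent \cite{Burkle} or to self-oscillate \cite{Tamura}. Vaidya and Kruczenski \cite{VK} obtained stationary circular horizons and computed temperatures in the hydrodynamic approximation. Superradiance with Bogoliubov dispersion has been studied for a draining vortex of uniform density \cite{Patrick}.

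Dispersion is a second obstacle to thermality, even in one dimension. For asymptotically uniform flows, the spectrum is approximately Planckian below a cutoff and vanishes above it \cite{MP}, and analytical treatments of general profiles are approximate \cite{CPF,DLS}. In the exactly solved hard-core gas of Ref.~\cite{Parola}, thermality requires the limit of a smooth obstacle. The closest precursor of our work is the exact solution of Busch and Parentani \cite{BP}, see also Ref.~\cite{Philbin}, for the flow $v=Hx$ at constant sound speed. There, quartic dispersion makes the temperature seen by a detector run from about $\hbar H/2\pi k_B$ at low frequency to $\hbar H/\pi k_B$ at high frequency.

In this work we remove both obstacles in the model of Ref.~\cite{KG}. We combine the radial flow $v^r=Hr$ and a vortex with a density proportional to $1/r^2$. This flow is stationary at constant interaction strength, and it is stable. Its surface gravity is $2H$, so the two limiting temperatures just mentioned coincide. We show that the temperature is in fact $\hbar H/\pi k_B$ at every frequency. The main results are the stability bound (\ref{stab}), the detailed balance relation (\ref{db}) with the chemical potential (\ref{mu}), and the emitted spectrum (\ref{planck}). To our knowledge, no closed or rotating sonic horizon has previously been shown to be exactly thermal in the dispersive theory.

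Several ingredients are known. The scaling map of the planar Bose gas is that of Refs.~\cite{KSS,PR}, and expanding condensates were used to simulate horizon temperatures in Ref.~\cite{FF}. Condensates with a $1/r$ singularity in an inverse-square potential were studied in Ref.~\cite{SM}. A one-dimensional hydrodynamic analogue of the anti-de Sitter (AdS$_2$) black hole was given in Ref.~\cite{Cadoni}. For relativistic fields, it is known that the AdS$_2$ vacuum is thermal in black hole time \cite{SS}, and that rotation or charge produces a spectral asymmetry \cite{BHSS,Sachdev}. The Bogoliubov equations lack the full AdS$_2$ symmetry. Our point is that time translations, dilations and the scaling map, which they do respect, are enough.

The paper is organised as follows. Section~\ref{model} reduces the SOC model to a scalar one. Section~\ref{metric} gives the flow and its metric, and Sec.~\ref{evol} treats its formation and stability. We compute the correlation functions in Sec.~\ref{corr} and the spectrum in Sec.~\ref{spec}. The longer derivations are in the Appendices.

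\section{Model}\label{model}

We set $\hbar=m=k_B=1$. For spin-orbit strengths $\eta'<\eta$, the lower band has two minima \cite{SAG}. The amplitudes in the two valleys obey \cite{KG}
\begin{equation}
i\partial_t\psi_\pm=\Big[\tfrac12(-i\partial_x\mp\eta)^2-\tfrac{\alpha}{2}\partial_y^2+V+g_{2D}\big(|\psi_+|^2+|\psi_-|^2\big)\Big]\psi_\pm ,
\label{soc}
\end{equation}
with $\alpha=1-(\eta'/\eta)^2$ and $g_{2D}>0$. Throughout, ``exact'' refers to Eq.~(\ref{soc}) and its Bogoliubov theory.

Introduce $\bm r=(x,y/\sqrt\alpha)=r(\cos\phi,\sin\phi)$, $g=g_{2D}/\sqrt\alpha$ and $\psi_\pm=\alpha^{-1/4}e^{\pm i\eta x}\Phi_\pm$. This transformation is canonical and gives
\begin{equation}
i\partial_t\Phi=\big(-\tfrac12\nabla^2+V+g\,\Phi^\dagger\Phi\big)\Phi .
\end{equation}
For any constant unit spinor $\chi$, the field $\Phi=\chi\psi$ is therefore a solution if
\begin{equation}
i\partial_t\psi=\big(-\tfrac12\nabla^2+V+g|\psi|^2\big)\psi .
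\label{gp}
\end{equation}
The polarization $|\chi_+|^2-|\chi_-|^2$ is arbitrary. Every trapped ground state has this form, because a varying $\chi$ only adds the kinetic energy $\frac12|\Phi|^2|\nabla\chi|^2$. A cloud that starts from a ground state thus has a potential flow in the coordinates $\bm r$. In this model the spin-orbit coupling alone produces no circulation, and we shall obtain rotation from a phase winding.

Write the fluctuation as $\chi\,\delta\psi+\chi_\perp\delta\psi_\perp$, with $\chi^\dagger\chi_\perp=0$. The spin fluctuation $\delta\psi_\perp$ does not change the density at first order. It obeys a Schr\"odinger equation in the potential $V+gn$, where $n=|\psi|^2$. With any self-adjoint boundary condition its norm is conserved and no pairs are created. The sound field $\delta\psi$ obeys the linearization of Eq.~(\ref{gp}). We write it as
\begin{equation}
\delta\psi=\psi\,(\gamma+i\theta),\qquad \delta n=2n\gamma .
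\end{equation}

We shall use the following property of Eq.~(\ref{gp}) \cite{KSS,PR}, which can be checked by substitution. Let $\psi_0(\bm R,\tau)$ be a solution in the potential $V_0(\bm R)$, and let $\lambda(t)>0$. Then
\begin{equation}
\psi(\bm r,t)=\lambda^{-1}e^{i\dot\lambda r^2/2\lambda}\,\psi_0(\bm R,\tau),\qquad \bm R=\frac{\bm r}{\lambda},\qquad d\tau=\frac{dt}{\lambda^2},
\label{lens}
\end{equation}
is a solution in the potential
\begin{equation}
V=\lambda^{-2}V_0(\bm r/\lambda)-\frac{\ddot\lambda}{2\lambda}\,r^2 ,
\label{lensV}
\end{equation}
with the same $g$. The map is linear and unitary, so it also carries the quantized Bogoliubov field of $\psi_0$ to that of $\psi$. The fields $\gamma$ and $\theta$ transform as scalars, and $\delta n$ acquires a factor $\lambda^{-2}$. We call $(\bm R,\tau)$ the comoving frame.

\section{Stationary flow and its analogue metric}\label{metric}

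Choose $\rho>0$, $H>0$ and an integer $\ell$, and define
\begin{equation}
G=g\rho^2,\qquad \Lambda=|\ell|/\sqrt G .
\end{equation}
Our only restriction on these parameters is $\Lambda<1$. The function $\psi_0=\rho e^{i\ell\phi}/R$ satisfies $\nabla^2\psi_0=(1-\ell^2)\psi_0/R^2$ for $R>0$. It is therefore a static solution in $V_0=(1-\ell^2-2G)/2R^2$. Equations (\ref{lens}) and (\ref{lensV}) with $\lambda=e^{Ht}$ give
\begin{equation}
\psi=\frac{\rho}{r}\,e^{iHr^2/2+i\ell\phi},\qquad V=\frac{1-\ell^2-2G}{2r^2}-\frac12H^2r^2 .
\label{flow}
\end{equation}
Both are independent of time. The velocity and the sound speed are
\begin{equation}
v^r=Hr,\qquad v^\phi=\ell/r,\qquad c=\sqrt G/r .
\end{equation}
The healing length is $1/c=r/\sqrt G$, so the hydrodynamic limit is $G\to\infty$. The constant outflow $2\pi\rho^2H$ is fed by the central peak of the density, whose atom number diverges logarithmically.

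The acoustic metric \cite{Visser} is $ds^2=(n/c)^2[-c^2dt^2+(d\bm r-\bm v\,dt)^2]$. By Sec.~\ref{model}, it applies at any polarization. Its horizon ($v^r=c$) and ergosurface ($|\bm v|=c$) lie at
\begin{equation}
r_H^2=\sqrt G/H,\qquad r_E^2=r_H^2\sqrt{1-\Lambda^2},
\end{equation}
which are ellipses in the $(x,y)$ plane. As in Ref.~\cite{KG}, the exterior of the SBH is the disk $r<r_H$, and the radiation travels towards the centre. There is no second horizon. The surface gravity, temperature and angular velocity of the horizon are
\begin{equation}
\kappa=\partial_r(v^r-c)\big|_{r_H}=2H,\qquad T_H=\frac{H}{\pi},\qquad \Omega_H=\frac{\ell H}{\sqrt G}.
\label{TH}
\end{equation}
The rotation is coherent, and $|v^\phi|/v^r=\Lambda$ on the horizon can be arbitrarily close to one.

In terms of $\tau=-e^{-\kappa t}/\kappa$ and $Y=R^2/2\sqrt G$, the metric reads
\begin{equation}
ds^2=\frac{\rho^4}{4G}\left[\frac{-d\tau^2+dY^2}{Y^2}+\Big(2\,d\phi-\frac{\ell}{\sqrt G}\frac{d\tau}{Y}\Big)^2\right].
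\end{equation}
This is a circle fibred over AdS$_2$, as in the sections of constant latitude of the extreme Kerr throat \cite{BH}. The centre of the cloud is the conformal boundary $Y=0$, where a distant observer would sit. The horizon is $Y=-\tau$. A ray that reaches the centre at time $t$ has $Y+\tau=-e^{-\kappa t}/\kappa$, which is Hawking's exponential redshift relation. The metric serves to identify the quantities in Eq.~(\ref{TH}). None of the calculations below relies on it.

\section{Time evolution and stability}\label{evol}

The SBH can be formed from a condensate at rest in the radial direction. Prepare $\psi_0$ in $V_0$ and switch on the potential $-H^2r^2/2$ at $t=0$. This corresponds to $\lambda=1$ for $t<0$ and $\lambda=\cosh Ht$ for $t>0$. The density stays equal to $\rho^2/r^2$, while $v^r=Hr\tanh Ht$. A horizon comes in from infinity and settles at $r_H$.

To test stability, we measure a perturbation by
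\begin{equation}
\mathcal N=\frac12\int d^2r\,\big(n|\nabla\theta|^2+n|\nabla\gamma|^2+g\,\delta n^2\big),
\label{norm}
\end{equation}
which includes the quantum pressure. We admit perturbations with finite $\mathcal N$. In the axisymmetric channel these can still carry an extra atom current out of the centre,
\begin{equation}
I=\lim_{r\to0}2\pi r\,n\,\partial_r\theta .
\label{I}
\end{equation}
Unless stated otherwise the centre is closed, $I=0$. Appendix~\ref{appD} shows that a smooth core gives this condition.

The comoving background is static, so the Bogoliubov energy
\begin{equation}
\mathcal E=\mathcal N_0+\int d^2R\;\delta n\,\bm v_0\cdot\nabla\theta
\end{equation}
is conserved. Here $\mathcal N_0$ is the integral (\ref{norm}) in the comoving frame, and $\bm v_0$ is purely azimuthal. Since $|\bm v_0|=\Lambda\sqrt{gn}$ everywhere,
\begin{equation}
|\delta n\,\bm v_0\cdot\nabla\theta|\le\tfrac12\Lambda\big(g\,\delta n^2+n|\nabla\theta|^2\big).
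\end{equation}
Hence $(1-\Lambda)\mathcal N_0\le\mathcal E\le(1+\Lambda)\mathcal N_0$. Equation (\ref{lens}) gives $\mathcal N=\lambda^{-2}\mathcal N_0$, and so on the flow (\ref{flow})
\begin{equation}
\mathcal N(t)\le\frac{1+\Lambda}{1-\Lambda}\,e^{-\kappa t}\,\mathcal N(0).
\label{stab}
\end{equation}
The integral covers the whole plane, including the ergoregion and the supersonic region. There is thus neither a lasing instability nor an ergoregion instability.

Since $\mathcal E$ is positive, the comoving Bogoliubov field has a ground state. We take this state from now on. In the formation process above it is simply the initial quasiparticle vacuum. For $\lambda=e^{Ht}$ it is stationary in the laboratory, because a shift of $t$ acts as a dilation of $(R^2,\tau)$, which preserves the sign of the comoving frequency.

A smooth cloud with finitely many atoms reproduces this evolution for as long as desired. Take $\ell=0$. Let $n_\epsilon(R)$ be any smooth positive radial density with a Gaussian tail that equals $\rho^2/R^2$ for $\epsilon\le R/r_H\le1/\epsilon$. It is the ground state density in
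\begin{equation}
V_0=\frac{\nabla^2\sqrt{n_\epsilon}}{2\sqrt{n_\epsilon}}-gn_\epsilon .
\end{equation}
Apply Eqs.~(\ref{lens}) and (\ref{lensV}) with $\lambda=\cosh Ht$. The density, velocity and potential coincide with the ideal ones on the annulus $\epsilon\lambda\le r/r_H\le\lambda/\epsilon$. The horizon therefore lasts for a time of about $H^{-1}\ln(1/\epsilon)$. We show in Appendix~\ref{appD} that the spatially smeared density correlations of this cloud, at any two times, converge to the ideal ones as $\epsilon\to0$.

\section{Correlation functions}\label{corr}

At a fixed time, the map (\ref{lens}) is a dilation followed by a phase factor, and the comoving vacuum is invariant under dilations. The equal-time density correlation is therefore independent of $H$. The usual diagnostic \cite{KG,Steinhauer} would not reveal the radiation of this SBH, and we use correlations at unequal times.

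We expand $\theta=\sum_j\theta_je^{ij\phi}/\sqrt{2\pi}$ and begin with $j\neq0$. In the comoving frame, insert
\begin{equation}
\delta\psi_0=e^{i\ell\phi}\big(u\,e^{ij\phi-iE\tau}+v^*e^{-ij\phi+iE\tau}\big).
\end{equation}
The Bogoliubov equations for $\Psi=(u,v)^T$ are
\begin{equation}
\Big(-\partial_R^2-\frac1R\partial_R+\frac{M}{R^2}\Big)\Psi=2E\sigma_3\Psi,\qquad M=j^2+1+2G+2q\sigma_3+2G\sigma_1,
\label{bdg}
\end{equation}
where $q=j\ell$ and $\sigma_i$ are Pauli matrices. The matrix $M$ has real unit eigenvectors $e_\pm$, with eigenvalues
\begin{equation}
\nu_\pm^2=j^2+1+2G\pm2w,\qquad w=\sqrt{G^2+q^2}.
\label{nu}
\end{equation}
We have $\nu_->1$, because $(j^2+2G)^2-4w^2=j^4+4j^2(G-\ell^2)>0$.

Appendix~\ref{appA} shows that there is one normalized mode for each real $E\neq0$. Positive $E$ multiplies the annihilation operator $\hat a_{j,E}$, and negative $E$ multiplies $\hat a^\dagger_{-j,|E|}$. Near the centre,
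\begin{equation}
\Psi_E\simeq B_\pm|E|^{\nu_-/2}R^{\nu_-}e_-\qquad(\pm E>0),
\label{small}
\end{equation}
with constants $B_\pm>0$. The power of $|E|$ is fixed by scale invariance, so dispersion cannot distort it.

The mode function of the phase is $R(u-v)/2i\rho$. The two components of $e_-$ have opposite signs, so $u-v$ does not vanish at leading order. The observable at the centre is thus
\begin{equation}
\hat O_j(t)=\lim_{r\to0}r^{-2\Delta_j}\hat\theta_j(r,t),\qquad \Delta_j=\frac{1+\nu_-}{2}.
\end{equation}
By Eqs.~(\ref{lens}) and (\ref{small}), and up to a constant factor that we drop,
\begin{equation}
\hat O_j(t)=\lambda^{-2\Delta_j}\int_0^\infty dE\,E^{\Delta_j-1/2}\big(B_+e^{-iE\tau}\hat a_{j,E}+B_-e^{iE\tau}\hat a^\dagger_{-j,E}\big).
\label{O}
\end{equation}
Both $\lambda=e^{Ht}$ and $\lambda=\cosh Ht$ satisfy
\begin{equation}
\lambda(t)\lambda(t')\,[\tau(t)-\tau(t')]=H^{-1}\sinh H(t-t').
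\label{sinh}
\end{equation}
Carrying out the $E$ integral, we find
\begin{equation}
\langle\hat O_j(t)\hat O_j^\dagger(t')\rangle=B_+^2\,\Gamma(2\Delta_j)\left[\frac{H}{i\sinh H(t-t'-i0)}\right]^{2\Delta_j}.
\label{OO}
\end{equation}
The correlator $\langle\hat O_j^\dagger(t)\hat O_j(t')\rangle$ is the same with $B_-$ in place of $B_+$.

In the channel $j=0$, the observable at the centre is the fluctuation of the local chemical potential, $\delta\mu=-\partial_t\theta|_{r=0}=g\,\delta n|_{r=0}$. In Appendix~\ref{appC} we solve the Bogoliubov equations with a current $I$ injected at the centre. The retarded response is Ohm's law,
\begin{equation}
\delta\mu=ZI,\qquad Z=\frac{1}{\pi\rho^2}\left[\frac{\Gamma\big(\frac{b+3}{4}\big)}{\Gamma\big(\frac{b+1}{4}\big)}\right]^2,\qquad b=\sqrt{1+4G},
\label{ohm}
\end{equation}
at all frequencies. It holds in both frames, since $\delta\mu$ and $I$ both scale as $\lambda^{-2}$. For large $G$, the resistance $Z$ reduces to the acoustic impedance $g/2\pi rc$.

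The current couples through the Hamiltonian $I\hat\theta|_{R=0}$. In the comoving ground state, the fluctuation-dissipation theorem \cite{CW} then gives
\begin{equation}
\langle\delta\hat\mu(\tau)\,\delta\hat\mu(\tau')\rangle=\frac Z\pi\int_0^\infty dE\,E\,e^{-iE(\tau-\tau')}.
\end{equation}
With Eq.~(\ref{sinh}), the laboratory density correlation at the centre is
\begin{equation}
g^2\langle\delta\hat n(0,t)\,\delta\hat n(0,t')\rangle=-\frac Z\pi\,\frac{H^2}{\sinh^2H(t-t'-i0)} .
\label{nn}
\end{equation}
Equations (\ref{OO}) and (\ref{nn}) hold for the stationary SBH, and also for all $t,t'>0$ in the formation process.

\section{Spectrum of radiation}\label{spec}

Consider a weak probe at rest in the laboratory and coupled to $\hat O_j$. The SBH absorbs quanta $(\omega,j)$ from the probe, and emits them into it, at rates proportional to
\begin{equation}
S_j^{\rm abs}=\int dt\,e^{i\omega t}\langle\hat O_j(t)\hat O_j^\dagger(0)\rangle,\qquad
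S_j^{\rm em}=\int dt\,e^{i\omega t}\langle\hat O_j^\dagger(0)\hat O_j(t)\rangle .
\end{equation}
Insert Eq.~(\ref{O}) and change variable from $t$ to $e^{-\kappa t}$. Both integrals become Euler integrals, and
\begin{equation}
S_j^{\rm abs,\,em}=B_\pm^2\,\kappa^{2\Delta_j-1}e^{\pm\pi\omega/\kappa}\,\big|\Gamma(\Delta_j+i\omega/\kappa)\big|^2 .
\label{S}
\end{equation}
The poles in the lower half plane, $\omega=-i\kappa(\Delta_j+N)$ with $N=0,1,\dots$, give the relaxation rates of the correlations. The ratio of the two rates is
\begin{equation}
\frac{S_j^{\rm em}(\omega)}{S_j^{\rm abs}(\omega)}=\exp\Big(-\frac{\omega-\mu_j}{T_H}\Big),\qquad e^{\mu_j/T_H}=\frac{B_-^2}{B_+^2}.
\label{db}
\end{equation}
This is detailed balance at the temperature (\ref{TH}), for every real $\omega$. The temperature does not depend on $j$, $\ell$ or $G$. At fixed $H$ it does not depend on the spin-orbit strengths or the polarization either.

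Scale invariance does not determine $\mu_j$. To state its value, let $y(s)$ solve
\begin{equation}
y''=Q\,y,\qquad Q(s)=\frac{\nu_-^2}{4}+\frac{w-q\,e^{-s}}{1-e^{-2s}},\qquad y(0)=0,\quad y'(0)=1,
\label{y}
\end{equation}
and define
\begin{equation}
F(q)=\lim_{s\to\infty}e^{-\nu_+s/2}\,y(s).
\label{F}
\end{equation}
The limit exists because $Q-\nu_+^2/4=O(e^{-s})$. It is positive because $Q>0$ makes $y$ increasing, so that $y$ is not the decaying solution. We derive in Appendix~\ref{appA} that
\begin{equation}
\mu_j=T_H\ln\frac{(w+q)\,F(-q)^2}{(w-q)\,F(q)^2}.
\label{mu}
\end{equation}
Appendix~\ref{appB} shows that $\mu_j$ has the sign of $j\ell$. It also shows that, for fixed $j\ne0$ and $0<\Lambda<1$,
\begin{equation}
\frac{\mu_j}{j\Omega_H}\to1\qquad\text{as }G\to\infty .
\label{hydro}
\end{equation}
For $0<\omega<\mu_j$ emission exceeds absorption, so the probe is amplified. Equation (\ref{mu}) is therefore the exact dispersive threshold for superradiance.

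For $j=0$, the Fourier transform of Eq.~(\ref{nn}) is
\begin{equation}
\int dt\,e^{i\omega t}\langle\delta\hat\mu(t)\,\delta\hat\mu(0)\rangle=\frac{2Z\omega}{1-e^{-\omega/T_H}} .
\label{nyq}
\end{equation}
This is the Johnson-Nyquist noise of the resistor (\ref{ohm}) at temperature $T_H$. Thermality persists to high order away from the centre. Let $S(\omega,r)$ be the noise spectrum of the angle-averaged density at radius $r$. For fixed $\omega$ and $r\to0$, Appendix~\ref{appC} gives
\begin{equation}
\frac{S(-\omega,r)}{S(\omega,r)}=e^{-\omega/T_H}\big[1+O(r^{\,b-1}|\ln r|)\big].
\label{finite}
\end{equation}
For large $G$, the exponent $b-1\simeq2\sqrt G$ is twice the horizon radius in units of the healing length there.

With a closed centre, the radiation is reflected and the SBH is in equilibrium with it. To extract a flux, attach to the centre an ideal phonon guide of impedance $Z_0$. In the standard description of such a line \cite{YD},
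\begin{equation}
\delta\hat\mu=\sqrt{Z_0}\,(\hat A_{\rm in}+\hat A_{\rm out}),\qquad \hat I=\frac{\hat A_{\rm in}-\hat A_{\rm out}}{\sqrt{Z_0}},\qquad
\hat A=\int_0^\infty d\omega\sqrt{\frac{\omega}{4\pi}}\,\hat a(\omega)e^{-i\omega t}+{\rm H.c.}
\end{equation}
The theory is linear, so $\delta\hat\mu=Z\hat I+2\sqrt Z\hat A_H$, where the last term denotes the fluctuation with the centre closed. By Eq.~(\ref{nyq}), the amplitudes $\hat a_H(\omega)$ of $\hat A_H$ have canonical commutators and the Planck occupation at $T_H$. Eliminating $\delta\hat\mu$ and $\hat I$ gives
\begin{equation}
\hat a_{\rm out}=\frac{Z-Z_0}{Z+Z_0}\,\hat a_{\rm in}+\frac{2\sqrt{ZZ_0}}{Z+Z_0}\,\hat a_H .
\end{equation}
If the incoming wave in the guide is in its vacuum, the outgoing occupation is
\begin{equation}
n_{\rm out}(\omega)=\frac{\mathcal T}{e^{\omega/T_H}-1},\qquad \mathcal T=\frac{4ZZ_0}{(Z+Z_0)^2},\qquad\text{for all }\omega>0 .
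\label{planck}
\end{equation}
The greybody factor $\mathcal T$ is independent of frequency, and there is no dispersive cutoff. For $Z_0=Z$ the SBH is a perfect black body in this channel. It then emits the steady power $\pi T_H^2/12=H^2/12\pi$.

\section{Conclusion}

The SOC-BEC model of Ref.~\cite{KG} contains a stationary, linearly stable and coherently rotating $(2+1)$-dimensional SBH, at any spin polarization. At the centre, its radiation has exactly the Hawking temperature at all frequencies, and it does not degrade with time. Dispersion changes the exponents $\Delta_j$, the resistance $Z$ and the superradiant thresholds $\mu_j$, all of which we have determined.

These results have limits. They concern Eq.~(\ref{soc}) at the Bogoliubov level. They omit the band structure far from the two minima, and interactions between quasiparticles, which weakly break scale invariance. For $|\ell|\ge2$, the comoving potential $(1-\ell^2)/2R^2$ of the spin channel is attractive, and its bound states could be populated at higher order. The guide in Sec.~\ref{spec} is ideal. Finally, we have established the limit of smooth finite clouds only for $\ell=0$. Its extension to a resolved vortex core remains open.

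\appendix

\section{Bogoliubov modes for $j\neq0$ and derivation of Eq.~(\ref{mu})}\label{appA}

\subsection{Normalized modes}

The matrices in Eq.~(\ref{bdg}) are symmetric. For two solutions, the Wronskian $[A,B]=R(A^TB'-A'^TB)$ is therefore constant.

Since $\nu_\pm>1$, the solutions that behave as $R^{-\nu_\pm}$ are not square integrable at the origin. The regular solutions are the Frobenius series $P_\pm(E,R)=R^{\nu_\pm}(e_\pm+\dots)$ in $ER^2$. They are entire in $E$ and real for real $E$, and $[P_+,P_-]=0$. If $\nu_+-\nu_-$ is an even integer $2N$, then $P_-$ may also contain a term proportional to $E^N\ln R\;P_+$. Put $k=\sqrt{2E}$, with $0\le\arg k\le\pi/2$. In every case,
\begin{equation}
P_+(E,R)=k^{-\nu_+}P_+(\tfrac12,kR),\qquad P_-(E,R)=k^{-\nu_-}P_-(\tfrac12,kR)+C(k)\,P_+(E,R)
\label{scal}
\end{equation}
for some $C(k)$.

In the variable $z=kR$, infinity is a singular point of rank one with the distinct exponents $\pm i,\pm1$. In a sector of opening less than $\pi$, each formal solution at such a point is the asymptotic expansion of a true analytic solution \cite{Wasow}. With $e_u=(1,0)^T$ and $e_v=(0,1)^T$, there are thus solutions
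\begin{equation}
X_u(z)\simeq z^{-1/2}e^{iz}e_u,\qquad X_v(z)\simeq z^{-1/2}e^{-z}e_v,\qquad 0\le\arg z\le\pi/2 .
\end{equation}
Define $J_{a\pm}(k)=[X_a(kR),P_\pm(E,R)]$ for $a=u,v$, and $D=J_{u+}J_{v-}-J_{u-}J_{v+}$. The coefficient $C(k)$ cancels in $D$, and Eq.~(\ref{scal}) gives
\begin{equation}
J_{a+}(k)=k^{-\nu_+}J_{a+}(1),\qquad D(k)=k^{-\nu_+-\nu_-}D(1).
\label{hom}
\end{equation}
In particular, $|D|$ is the same at $E$ and at $-E$. Write $\mathcal J(q)=|J_{v+}(1)|$. We show in the next subsection that $\mathcal J(q)\neq0$.

Let $E>0$. Then $X_v$ is the unique decaying solution, and it is real. A solution has no growing part exactly when its Wronskian with $X_v$ vanishes. The only bounded regular solution, up to a factor, is thus the real function
\begin{equation}
P=J_{v+}P_--J_{v-}P_+\simeq\mathcal A\,(kR)^{-1/2}\cos(kR+\delta)\,e_u\qquad(R\to\infty).
\end{equation}
Evaluating $[X_u,P]$ at infinity gives $|\mathcal A|=|D|$. If $D$ vanished, $P$ would be a nonzero multiple of $X_v$, and $[P,P_+]=0$ would contradict $\mathcal J(q)\neq0$. As for a Bessel function, normalization to $\delta(E-E')$ requires the amplitude $\sqrt{2/\pi}$. In the normalized mode, the coefficient of $R^{\nu_-}e_-$ is therefore $\sqrt{2/\pi}\,|J_{v+}/D|$.

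For $E<0$ we have $k=i|k|$, and the same argument applies with $X_u$ and $X_v$ exchanged. Multiplication by $\sigma_1$ maps Eq.~(\ref{bdg}) at $(E,q)$ to the same equation at $(-E,-q)$. Hence $|J_{u+}(i)|=\mathcal J(-q)$. Using Eq.~(\ref{hom}), we obtain Eq.~(\ref{small}) with
\begin{equation}
B_\pm=\sqrt{\frac2\pi}\;2^{\nu_-/2}\,\frac{\mathcal J(\pm q)}{|D(1)|}.
\label{B}
\end{equation}
Complex eigenvalues are excluded by the positivity of $\mathcal E$, and bound states by $D\ne0$. At $E=0$ the solutions are non-normalizable powers of $R$. The modes just found therefore exhaust the spectrum.

\subsection{The decaying solution}

Set $E=\frac12$. We have
\begin{equation}
M=\nu_-^2+4w\,e_+e_+^T,\qquad e_+^T\sigma_3e_+=\frac qw,\qquad (e_+^Te_v)^2=\frac{w-q}{2w}.
\label{Mdec}
\end{equation}
Let $\mathcal B=-\partial_z^2-z^{-1}\partial_z+\nu_-^2/z^2$, and let $K(s)=K_{\nu_-}(e^{s/2}z)$ be the modified Bessel function. Bessel's equation gives
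\begin{equation}
\mathcal BK=-e^sK,\qquad 4\,\partial_s^2K=(\nu_-^2+z^2e^s)K .
\label{bessel}
\end{equation}
With $y$ from Eq.~(\ref{y}), define
\begin{equation}
X(z)=\frac{K_{\nu_-}(z)}{e_+^Te_v}\,e_v+w\int_0^\infty ds\;y(s)\,e^sK(s)\,(e^s+\sigma_3)^{-1}e_+ .
\label{X}
\end{equation}
The integral converges at $s=0$ because $y(0)=0$.

By Eq.~(\ref{Mdec}), $we^s\,e_+^T(e^s+\sigma_3)^{-1}e_+=Q-\nu_-^2/4$. Use $Qy=y''$, integrate twice by parts, and apply the second identity in Eq.~(\ref{bessel}). The boundary term cancels $K_{\nu_-}(z)$, and
\begin{equation}
e_+^TX=K_{\nu_-}(z)+\int_0^\infty ds\,\Big(y''-\frac{\nu_-^2}{4}y\Big)K=\frac{z^2}{4}\int_0^\infty ds\;y\,e^sK .
\label{eX}
\end{equation}
The first identity in Eq.~(\ref{bessel}) and $\sigma_3e_v=-e_v$ give
\begin{equation}
(\mathcal B-\sigma_3)X=-w\,e_+\int_0^\infty ds\;y\,e^sK=-\frac{4w}{z^2}\,e_+e_+^TX .
\end{equation}
By Eq.~(\ref{Mdec}), $X$ solves Eq.~(\ref{bdg}).

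For $z\to\infty$, the integral in Eq.~(\ref{X}) is $O(K_{\nu_-}(z)/z)$. Hence $X_v=\sqrt{2/\pi}\,(e_+^Te_v)X$. For $z\to0$, substitute $\xi=e^{s/2}z$ in Eq.~(\ref{eX}). Since $e^{-\nu_+s/2}y$ is bounded, dominated convergence gives
\begin{equation}
z^{\nu_+}e_+^TX\to\frac{F(q)}{2}\int_0^\infty d\xi\;\xi^{\nu_++1}K_{\nu_-}(\xi).
\end{equation}
Evaluated at the origin, $[X,P_+]$ is $2\nu_+$ times this coefficient. It follows that $\mathcal J(q)$ equals $\sqrt{w-q}\,F(q)$ times a positive factor that is even in $q$. This shows that $\mathcal J(\pm q)\ne0$. Inserting it in Eq.~(\ref{B}) gives Eq.~(\ref{mu}).

\section{Sign and hydrodynamic limit of the chemical potential}\label{appB}

Hold $w$ and $\nu_\pm$ fixed, and replace $q$ in Eq.~(\ref{y}) by a parameter $q'$ with $|q'|\le|q|$. Let $\tilde y\simeq e^{-\nu_+s/2}$ be the decaying solution. It is positive and decreasing, and $y'\tilde y-y\tilde y'=\nu_+F$. A variation of $q'$ gives $(\delta y'\,\tilde y-\delta y\,\tilde y')'=\delta Q\,y\tilde y$, where $\partial Q/\partial q'=-1/(2\sinh s)$. Integrating over $s$, we get
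\begin{equation}
\frac{\partial\ln F}{\partial q'}=-\int_0^\infty\frac{\mathcal G(s)\,ds}{2\sinh s},\qquad \mathcal G=\Big(\frac{y'}{y}-\frac{\tilde y'}{\tilde y}\Big)^{-1}>0 .
\end{equation}
Equation (\ref{mu}) becomes
\begin{equation}
\frac{\mu_j}{T_H}=\ln\frac{w+q}{w-q}+\int_{-q}^{q}dq'\int_0^\infty\frac{\mathcal G(s)\,ds}{\sinh s}.
\label{muint}
\end{equation}
Both terms have the sign of $q$.

Now let $G\to\infty$ at fixed $j$. Then $|q|<|j|\sqrt G$ and $\nu_-^2\le j^2+1$, so $Q/G\to(1-e^{-2s})^{-1}$ locally uniformly for $s>0$. The positive function $L=y'/y$ obeys $L'=Q-L^2$. Suppose that $Q_1\le Q\le Q_2$ on $[s-d,s]$. Comparison with constant coefficients gives
\begin{equation}
\sqrt{Q_1}\tanh\big(d\sqrt{Q_1}\big)\le L(s)\le\sqrt{Q_2}\coth\big(d\sqrt{Q_2}\big).
\end{equation}
The same bounds hold for $-\tilde y'/\tilde y$, with the interval $[s,s+d]$. Letting $G\to\infty$ and then $d\to0$, we find $\sqrt G\,\mathcal G\to\frac12\sqrt{1-e^{-2s}}$, uniformly in $q'$.

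On the whole interval $(0,s]$ we have $Q\ge(w-|q|)/(1-e^{-2s})$, and $L(0^+)=+\infty$. The same comparison then gives $\mathcal G\le[(1-e^{-2s})/(w-|q|)]^{1/2}$. This bound is integrable against $1/\sinh s$, so dominated convergence applies:
\begin{equation}
\sqrt G\int_0^\infty\frac{\mathcal G\,ds}{\sinh s}\to\int_0^\infty\frac{e^{-s}\,ds}{\sqrt{1-e^{-2s}}}=\frac\pi2 .
\end{equation}
The logarithm in Eq.~(\ref{muint}) is $O(q/G)$. Thus $\mu_j/T_H$ is asymptotic to $\pi q/\sqrt G=j\Omega_H/T_H$, which is Eq.~(\ref{hydro}).

\section{The axisymmetric channel}\label{appC}

\subsection{Resistance}

In the comoving frame, put $f=\sqrt n\,\gamma$, $h=\sqrt n\,\theta$ and $\vartheta=R\partial_R$. For $j=0$ the winding number drops out, and the linearized equations are
\begin{equation}
2R^2\partial_\tau f=(1-\vartheta^2)h,\qquad -2R^2\partial_\tau h=(b^2-\vartheta^2)f .
\label{fh}
\end{equation}
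A retarded response is analytic in the upper half of the frequency plane. It therefore suffices to take the time dependence $e^{\zeta\tau}$ with $\zeta>0$. Set $z=\sqrt{2\zeta}\,R$ and write
\begin{equation}
h(z)=\frac{1}{2\pi i}\int_{2-i\infty}^{2+i\infty}dp\;\tilde h(p)\,z^{-p},
\end{equation}
and likewise for $f$. Equations (\ref{fh}) become
\begin{equation}
(1-p^2)\tilde h(p)=\tilde f(p+2),\qquad (b^2-p^2)\tilde f(p)=-\tilde h(p+2).
\end{equation}
By the recurrence of the Gamma function, these are solved by
\begin{equation}
\tilde h=4^p\,\frac{\Gamma\big(\frac{p-1}{4}\big)\Gamma\big(\frac{p+1}{4}\big)\Gamma\big(\frac{b+2+p}{4}\big)}{\Gamma\big(\frac{b+2-p}{4}\big)},\qquad
\tilde f=-4^p\,\frac{\Gamma\big(\frac{p+1}{4}\big)\Gamma\big(\frac{p+3}{4}\big)\Gamma\big(\frac{b+p}{4}\big)}{\Gamma\big(\frac{b+4-p}{4}\big)} .
\end{equation}
Both functions decay exponentially along vertical lines and have no poles for ${\rm Re}\,p>1$. The contour can thus be shifted freely to the right. This justifies the recurrences, and shows that $f$ and $h$ decay faster than any power at large $z$.

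Shifting the contour to the left picks up the poles at $p=\pm1$. With $\mathcal R=\Gamma(\frac{b+3}{4})/\Gamma(\frac{b+1}{4})$,
\begin{equation}
h=16\sqrt\pi\,\mathcal R\Big[\frac1z-\frac{z}{8\mathcal R^2}+O(z^3)\Big],\qquad f=-16\sqrt\pi\,\mathcal R\Big[\frac{z}{4G}+o(z)\Big].
\end{equation}
This solution has finite $\mathcal N_0$. It is the only one with its value of $I$, since the difference of two would grow exponentially while conserving the positive energy $\mathcal E$. Near the centre,
\begin{equation}
\theta\simeq\theta(0)\Big(1-\frac{\zeta R^2}{4\mathcal R^2}\Big),\qquad g\,\delta n(0)=-\zeta\,\theta(0)=\delta\mu .
\end{equation}
Equation (\ref{I}) gives $I=-\pi\rho^2\zeta\,\theta(0)/\mathcal R^2$. The ratio $\delta\mu/I=\mathcal R^2/\pi\rho^2$ is independent of $\zeta$, which proves Eq.~(\ref{ohm}).

\subsection{Spectrum at a finite radius}

With the centre closed, scale invariance fixes the form of the angle-averaged comoving density:
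\begin{equation}
\delta\hat n=\int_0^\infty dE\,\sqrt E\;W(ER^2)\,\big(e^{-iE\tau}\hat a_{0,E}+{\rm H.c.}\big).
\end{equation}
Here $W$ is real, and $W(0)\neq0$ by Eq.~(\ref{nn}).

The mode is a combination of the two admissible Frobenius solutions of Eq.~(\ref{fh}) with $I=0$. One starts with $h\propto R^{-1}$ and $f\propto R$, and the other with $f\propto R^b$. In each, $f$ advances in powers of $R^4$, and a logarithm can appear only where the two series overlap. Since $\delta n\propto f/R$, the function $W(\xi)$ near $\xi=0$ is a real even polynomial plus a remainder $O(|\xi|^{(b-1)/2}|\ln\xi|)$. At large complex $\xi$ it grows at most as $\exp(C\sqrt{|\xi|})$.

In the laboratory, the coefficient of $\hat a_{0,E}$ is $E^{-1/2}\kappa\xi\,W(\kappa r^2\xi)e^{i\xi}$, with $\xi=Ee^{-\kappa t}/\kappa$. Fourier transform the correlator in time and rotate the $\xi$ contour to the positive imaginary axis. This gives
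\begin{equation}
S(\omega,r)=\kappa\,e^{\pi\omega/\kappa}\left|\int_0^\infty d\xi\;\xi^{-i\omega/\kappa}e^{-\xi}\,W(i\kappa r^2\xi)\right|^2 .
\end{equation}
The even polynomial is real on the imaginary axis, so its contribution to the integral is complex conjugated under $\omega\to-\omega$. Only the remainder can spoil detailed balance, and Eq.~(\ref{finite}) follows.

\section{Limit of smooth finite clouds}\label{appD}

Let $\ell=0$, and let $U$ be a smooth real function with compact support away from the origin. We show that the two-time correlator of $\int U\delta\hat n$ in the cloud $n_\epsilon$ converges to the ideal one. Correlators with two different test functions follow by polarization, because the modes are real. By Eq.~(\ref{lens}), it suffices to work in the comoving frame. There the correlator is $\int e^{-iE(\tau-\tau')}dS_\epsilon(E)$, with a positive measure $dS_\epsilon$ on $E>0$.

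The response to the potential $Ue^{\zeta\tau}$, with $\zeta>0$, obeys
\begin{equation}
\zeta\,\delta n=-\nabla\cdot(n_\epsilon\nabla\theta),\qquad \zeta\,\theta=\frac{\nabla\cdot(n_\epsilon\nabla\gamma)}{2n_\epsilon}-g\,\delta n-U ,
\label{resp}
\end{equation}
and the susceptibility is
\begin{equation}
\Pi_\epsilon(\zeta)=-\int d^2R\;U\delta n=\int\frac{2E\,dS_\epsilon(E)}{E^2+\zeta^2}.
\end{equation}
Multiply the two equations (\ref{resp}) by $\theta$ and $\delta n$ respectively, and integrate. The result is $\Pi_\epsilon=2\mathcal N_0\ge g\|\delta n\|^2$, where $\|\cdot\|$ is the $L^2$ norm. Also $\Pi_\epsilon\le\|U\|\,\|\delta n\|$. Hence
\begin{equation}
2\mathcal N_0=\Pi_\epsilon(\zeta)\le\|U\|^2/g ,
\label{bound}
\end{equation}
uniformly in $\epsilon$ and $\zeta$.

Fix $\zeta$. On compact subsets of the punctured plane, Eq.~(\ref{bound}) bounds $\gamma$, $\nabla\gamma$ and $\nabla\theta$ in $L^2$. The second equation in (\ref{resp}) then bounds the local mean of $\theta$. Every sequence $\epsilon\to0$ therefore has a subsequence that converges weakly on such sets to a solution of the ideal equations with finite $\mathcal N_0$.

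By the first equation in (\ref{resp}), the current through a circle of radius $R$ is at most $\zeta\sqrt\pi R\,\|\delta n\|$. The limit thus has $I=0$, which is the closed centre of Sec.~\ref{evol}. Such a solution is unique by the positivity of $\mathcal E$. Hence $\Pi_\epsilon(\zeta)$ converges to the ideal susceptibility for every $\zeta>0$.

For small $\epsilon$, the $f$-sum rule and the limit $\zeta\to0$ of Eq.~(\ref{bound}) give
\begin{equation}
\int E\,dS_\epsilon=\frac12\int d^2R\;\frac{\rho^2}{R^2}|\nabla U|^2,\qquad \int\frac{dS_\epsilon}{E}\le\frac{\|U\|^2}{2g}.
\end{equation}
The measures $dS_\epsilon$ therefore have bounded mass, and no weight escapes to $E=0$ or $E=\infty$. Any weak limit point has the ideal susceptibility, and this Stieltjes transform determines it. So $dS_\epsilon$ converges weakly to the ideal measure, and the correlators converge for all $\tau$ and $\tau'$.

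\end{document}
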